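\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\key}{\bullet}

\title{The Cost of Halving the Multiplications\\ in Polynomial Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After rational preprocessing, a monic polynomial of degree $n$ can be evaluated
with about half the multiplications of Horner's rule. Rabin and Winograd (1972)
used $n/2+O(\log n)$ multiplications and $n+o(n)$ additions, and asked whether
either bound can be improved. Ahle and Knudsen (2026) removed the logarithm but
needed about $5n/4$ additions. We show that $\lfloor n/2\rfloor+1$
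multiplications and $n+O(\sqrt n)$ additions suffice simultaneously, in
characteristic zero or $p>n$.

The error term cannot be made constant for schemes of this kind. With $n$ keys
and everywhere-defined rational preprocessing, one needs $n/2+\Omega(n^{1/3})$
multiplications or $n+\Omega(n^{1/3})$ additions. Algebraic preprocessing, in
contrast, achieves $n/2+O(1)$ and $n+O(1)$.

In floating point the saving disappears altogether. In the standard rounding
model, no circuit with fewer than Horner's $n-1$ multiplications evaluates all
monic polynomials with positive coefficients to relative error $1/2$ on $(0,1]$,
whatever the preprocessing. This proves a conjecture of Ahle and Knudsen in
sharp form.
\end{abstract}

\section{Introduction}

Hash functions, secret sharing and elementary-function libraries all evaluate
one fixed polynomial
\[
  P=a_0+a_1x+\dots+a_{n-1}x^{n-1}+x^n
\]
at many points. Horner's rule spends $n-1$ multiplications and $n$ additions per
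point. Since $P$ is fixed, we may first replace its coefficients by other
constants, called \emph{keys}. Motzkin and Belaga~\cite{Mot,Bel} showed that
this can halve the multiplications, and that $\lceil n/2\rceil$ multiplications
and $n$ additions remain necessary. Their keys are roots of auxiliary
polynomials, so they need not lie in the field of the coefficients.

Rabin and Winograd~\cite{RW} required the keys to be \emph{rational} functions
of the coefficients. They came within $O(\log n)$ of the multiplication bound
and within $o(n)$ of the addition bound, and they suspected that both losses
were unavoidable. Ahle and Knudsen~\cite{AK} recently reached
$\lfloor n/2\rfloor+1$ multiplications, at the price of a quarter more
additions. They asked whether this multiplication count is compatible with
$n+o(n)$ additions, or even with $n+O(1)$. They also conjectured that no scheme
saving a constant fraction of the multiplications is numerically stable.

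We show that $n+o(n)$ additions are possible, that $n+O(1)$ are impossible for
bijective schemes such as theirs, and that a stable scheme cannot save even one
multiplication.

\begin{center}
\begin{tabular}{llll}
\toprule
Scheme & Preprocessing & Multiplications & Additions\\
\midrule
Horner & none & $n-1$ & $n$\\
Belaga, Knuth, Eve \cite{Bel,Knu,Eve} & algebraic & $n/2+O(1)$ & $n+O(1)$\\
Rabin--Winograd \cite{RW} & rational & $n/2+O(\log n)$ & $n+o(n)$\\
Ahle--Knudsen \cite{AK} & polynomial & $\lfloor n/2\rfloor+1$ & $\frac54n+O(\log^2n)$\\
Theorem~\ref{thm:main} & polynomial & $\lfloor n/2\rfloor+1$ & $n+O(\sqrt n)$\\
Theorem~\ref{thm:exact} & rational & $n/2+O(\sqrt n)$ & $n$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Main Results.}
The model is set out in Section~\ref{sec:model}, and the full proofs are in the
appendices.
\begin{itemize}
\item \textbf{Upper bound.} In characteristic zero or $p>n$,
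$\lfloor n/2\rfloor+1$ multiplications and $n+O(\sqrt n)$ additions suffice, and
the keys are in polynomial bijection with the coefficients
(Theorem~\ref{thm:main}). If the preprocessing may fail on a hypersurface, the
$O(\sqrt n)$ loss can be moved to the multiplications, leaving exactly $n$
additions (Theorem~\ref{thm:exact}).
\item \textbf{Lower bound.} A bijective scheme must exceed one of the two
classical bounds by $\Omega(n^{1/3})$. If each key is decoded from its own
coefficient, the excess is $\Omega(\sqrt n)$, which is tight
(Theorem~\ref{thm:lower}).
\item \textbf{Numerical stability.} Among circuits with bounded relative error,
Horner's rule uses the fewest multiplications, even if arbitrary preprocessing
is allowed (Theorem~\ref{thm:stable}).
\end{itemize}

\section{Polynomial Evaluation with $n+O(\sqrt n)$ Additions}
\label{sec:model}

We use the model of~\cite{AK}. A \emph{circuit} over a field $\F$ has inputs $x$
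and keys $\theta=(\theta_1,\dots,\theta_d)$, may use fixed elements of $\F$, and
has no divisions or branches. Multiplying by a fixed element is free. All other
multiplications are counted, and so are all additions and subtractions, which we
call additions. A \emph{scheme} for degree $n$ is a circuit whose output
$E(x;\theta)$ is monic of degree $n$ in $x$. Its \emph{coefficient map} sends
$\theta$ to the $n$ lower coefficients of $E$.

\paragraph{Preprocessing.}
A scheme has \emph{rational preprocessing} if its coefficient map has a rational
right inverse. The preprocessing is \emph{everywhere defined} if the
denominators never vanish. A scheme is \emph{bijective} if it has $n$ keys and
its coefficient map has a polynomial inverse. Over a finite field, uniform keys
in a bijective scheme give a uniform monic polynomial, and hence an $n$-wise
independent hash function.

\subsection{Main Result}

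All implied constants in the next two theorems are absolute.

\begin{theorem}\label{thm:main}
Over a field of characteristic zero or $p>n$, there is a bijective scheme for
degree $n$ with at most $\lfloor n/2\rfloor+1$ multiplications and
$n+O(\sqrt n)$ additions. Over $\Z$, and hence over every commutative ring,
there is one with $n/2+O(\log n)$ multiplications and $n+O(\sqrt n)$ additions.
\end{theorem}

\begin{theorem}\label{thm:exact}
Over every field there is a scheme for degree $n$ with rational preprocessing,
exactly $n$ additions and $n/2+O(\sqrt n)$ multiplications.
\end{theorem}

\subsection{Intuition and Construction Outline}

Let $H_j$ denote an already computed monic polynomial of degree $j$, with
$H_1=x$, and let each $\key$ stand for a fresh key.

\paragraph{Where additions are lost.}
To approach both classical bounds, almost every multiplication must bring in two
keys, and almost every addition must bring in one. Winograd's recursion
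$(H_{2^s}+\key)W+B$ meets the first requirement. However, the addition of $B$
carries no key, and these additions account for the extra $n/4$.

\paragraph{Chains.}
A nested product
\[
  (H_{d_1}+\key)\Bigl(\key+(H_{d_2}+\key)\bigl(\key+\dots
  +(H_{d_k}+\key)(\key+H_w)\dots\bigr)\Bigr)
\]
wastes nothing. If its degree is $D$, the highest coefficients that its keys
affect lie in degrees $d_1+\dots+d_i$ and $D-d_i$. We call these degrees
\emph{rows}. A sum of chains can be decoded from the top down when the rows
cover $0,\dots,n-1$ exactly once. This is a tiling problem, and we solve it with
$O(\sqrt n)$ chains whose steps $d_i$ zigzag around a common value.

\paragraph{A warm-up: degree $21$.}
Take the following three chains.
\begin{center}
\begin{tabular}{llll}
\toprule
Steps $d_i$ & Degree $D$ & Partial sums & $D-d_i$\\
\midrule
$3$ & $11$ & $3$ & $8$\\
$4,2,3$ & $16$ & $4,6,9$ & $12,14,13$\\
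$5,2,3,1,4$ & $21$ & $5,7,10,11,15$ & $16,19,18,20,17$\\
\bottomrule
\end{tabular}
\end{center}
They cover rows $3,\dots,20$. Adding $(H_1+\key)(H_2+\key)+\key$ covers the
rest. Given the $H_j$, this uses $10$ multiplications and $24$ additions for
$21$ keys.

\paragraph{Paying for the $H_j$.}
The tiling reads $\Theta(\sqrt n)$ different $H_j$, and computing them as powers
of $x$ would waste as many multiplications. We obtain them instead as
by-products of a small part of the circuit, in which every product still carries
two keys. That part is decoded first. The result is a subcircuit that needs only
$H_1,H_2,H_4,H_8,\dots$, and we substitute it for Winograd's recursion inside
the scheme of Ahle and Knudsen. Appendix~\ref{app:upper} gives the details.

\subsection{Related Work}

\paragraph{Polynomial evaluation with preprocessing.}
Knuth~\cite[\S4.6.4]{Knu} surveys the classical schemes and lower bounds. The
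recursion $(H+\key)W+B$ is due to Winograd and to Rabin and Winograd~\cite{RW},
whose bounds we quote as they are stated in~\cite{AK}. Sums of products
$(H_i+\key)(H_j+\key)$ come from Winograd's inner-product algorithm~\cite{Win}.
The exact count $\lfloor n/2\rfloor+1$ in Theorem~\ref{thm:main} is inherited
from the outer construction of~\cite{AK}, which we cite as
Proposition~\ref{prop:host}. Our lower bound starts from the counting arguments
of Motzkin and Belaga and uses two ideas from~\cite{AK}. One is to look for a
singular Jacobian, as they do in degree six. The other is to examine the
all-zero key, as they do for circuits whose wires are then monomials.

\paragraph{Stability and complexity.}
It has long been observed that preprocessed schemes lose
accuracy~\cite{MW,Knu}. Miller~\cite{Mil} proved that a strong stability
requirement forces $n^3$ multiplications for matrix products. Demmel, Dumitriu
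and Holtz~\cite{DDH} study which polynomials can be evaluated accurately at all,
in the rounding model that we use. Our stability proof passes to univariate
max-plus circuits, whose numbers of roots were studied by Grigoriev and
Podolskii~\cite{GP}. We know of no earlier multiplication lower bound for stable
evaluation with preprocessing.

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds over every
field for all sufficiently large $n$. Let $E$ be a scheme for degree $n$ with
$n$ keys, $M$ multiplications and $A$ additions. If the derivatives
$\partial E/\partial\theta_i$ at $\theta=0$ are linearly independent, then
\[
  M\ge n/2+cn^{1/3}\qquad\text{or}\qquad A\ge n+cn^{1/3}.
\]
If these derivatives also have distinct degrees in $x$, the same holds with
$n^{1/2}$ in place of $n^{1/3}$.
\end{theorem}

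\paragraph{Which schemes are covered.}
By the chain rule, every bijective scheme satisfies the hypothesis. So does
every scheme over an infinite field with $n$ keys and everywhere-defined
rational preprocessing, because such a right inverse is also a left
inverse~\cite[\S4]{AK}. For these schemes, $\lfloor n/2\rfloor+1$
multiplications and $n+O(1)$ additions cannot be combined. The second assertion
is tight: use Lemma~\ref{lem:small} with $H_j=x^j$, followed by one Horner step
if $n$ is even.

\paragraph{Idea of the proof.}
Suppose both counts are within $\tau$ of optimal. At $\theta=0$, all but
$O(\tau)$ gates then just copy or multiply. Degrees add under multiplication, so
many products must have a factor of degree $O(\tau)$. The derivatives with
respect to the keys in those factors span only $O(\tau^3)$ dimensions.
Appendix~\ref{app:lower} contains the proof.

\section{Numerical Stability}\label{sec:stable}

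In the standard model of rounding~\cite{Hig}, the result of each gate $g$ is
multiplied by $1+\delta_g$, where $\delta_g$ is arbitrary subject to
$|\delta_g|\le u$. We let the keys, $x$ and the free scalings be exact, which
only strengthens the lower bound. Write $\widehat E(x;\theta,\delta)$ for the
computed value. When $x$ and all $a_i$ are positive, evaluation is perfectly
conditioned in the coefficients, and Horner's rule has relative error at most
$2nu/(1-2nu)$.

\begin{theorem}\label{thm:stable}
Fix $u>0$ and a finite set of real circuits, each with at most $n-2$
multiplications and any number of keys. There is a nonempty open set of monic
polynomials $P$ of degree $n$, with coefficients in $(0,1]$, that have the
following property. For each of the circuits and every real key vector $\theta$,
there are $x\in(0,1]$ and rounding errors $|\delta_g|\le u$ with
\[
  |\widehat E(x;\theta,\delta)-P(x)|>P(x)/2 .
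\]
\end{theorem}

\paragraph{Connection to amplification.}
Ahle and Knudsen~\cite[Appendix H]{AK} bound the rounding error of a scheme by
$O(u)\,\mathcal A\sum_i|a_i||x|^i$, where $a_n=1$, the implied constant depends
on the circuit, and the \emph{amplification} $\mathcal A$ does not depend on
$u$. They conjecture that $\mathcal A\le n^{O(1)}$ for all $|a_i|,|x|\le1$
forces $n-O(\log n)$ multiplications. Letting $u\to0$ in
Theorem~\ref{thm:stable} shows that \emph{any} finite bound on $\mathcal A$
forces $n-1$.

\paragraph{Idea of the proof.}
Independent rounding errors prevent large terms from cancelling. On a
logarithmic scale, the circuit therefore behaves like a max-plus circuit. There,
monotonicity makes one of the two constants of each multiplication redundant, so
$M$ multiplications give only $M+1$ degrees of freedom. The proof is in
Appendix~\ref{app:stable}.

\section{Open Problems}

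\paragraph{The exponent.}
For bijective schemes, the optimal total excess lies between the orders
$n^{1/3}$ and $n^{1/2}$. We expect the latter to be the truth.

\paragraph{Redundant keys and exceptional inputs.}
Theorem~\ref{thm:lower} does not cover all rational preprocessing. Can
$n/2+O(1)$ multiplications and $n+O(1)$ additions be reached with more than $n$
keys, or with preprocessing that fails on a hypersurface?

\paragraph{Height.}
Our chains have multiplicative height of order $\sqrt n$, and we have not
optimised any constants. Are the counts of Theorem~\ref{thm:main} compatible
with logarithmic height?

\paragraph{Restricted coefficients.}
The hard polynomials in Theorem~\ref{thm:stable} have coefficients of very
different sizes. How does the cost of stable evaluation depend on the permitted
range of the coefficients?

\appendix

\section{Construction Details}\label{app:upper}

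In this appendix $[a,b]$ is the set of integers from $a$ to $b$, and $[x^r]G$ is
the coefficient of $x^r$ in $G$.

\subsection{Blocks and rows}

\begin{definition}[Block]
Let $d$ be odd. A \emph{$d$-block} is a circuit over $\Z$ with $d$ keys and
$(d-1)/2$ multiplications that reads some wires $H_j$ and has the following
property. When the lower coefficients of those wires are regarded as
indeterminates $h$, the output is monic of degree $d$, and the map from the keys
to its $d$ lower coefficients has a polynomial inverse over $\Z[h]$.

The \emph{excess} of the block is its number of additions minus $d$. The block
\emph{supplies} degree $j$ if one of its wires, inputs included, is monic of
degree $j$.
\end{definition}

\begin{lemma}[Gluing, after Winograd]\label{lem:glue}
Let $W$ and $B$ be $(2^s-1)$-blocks, where $B$ may read wires supplied by $W$.
Then $(H_{2^s}+\gamma)W+B$ is a $(2^{s+1}-1)$-block. Its excess is one more than
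the sum of the excesses of $W$ and $B$.
\end{lemma}

\begin{proof}
Divide a given monic polynomial of degree $2^{s+1}-1$ by $H_{2^s}$. The quotient
must be $W$ and the remainder $R$ must be $\gamma W+B$. This has exactly one
solution with $B$ monic of degree $2^s-1$, namely $\gamma=[x^{2^s-1}]R-1$ and
$B=R-\gamma W$. Now decode the keys of $W$. They determine the wires that $W$
supplies, after which we decode $B$. The gluing adds one key, one multiplication
and two additions.
\end{proof}

Gluing repeatedly, starting from $Q_1=x+\key$, gives the \emph{plain block}
$Q_{2^s-1}$. It reads $H_1,H_2,H_4,\dots,H_{2^{s-1}}$ and has excess less than
$2^s$.

A key $\theta$ of a polynomial $G$ \emph{has row $r$} if
$\partial G/\partial\theta$ is monic of degree $r$ in $x$. By induction, the
keys of $Q_q$ have rows $0,\dots,q-1$. Indeed, gluing two plain blocks raises
the rows of $W$ by $2^s$, gives $\gamma$ the row $2^s-1$, and keeps the rows of
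$B$.

\begin{lemma}[Pivots]\label{lem:pivot}
Let $G\in\Z[h,\theta_0,\dots,\theta_{d-1}][x]$ be monic of degree $d$, and let
$\theta_r$ have row $r$ for every $r$. Then the map from the keys to the lower
coefficients of $G$ has a polynomial inverse over $\Z[h]$.
\end{lemma}

\begin{proof}
The derivative of $[x^r]G$ with respect to $\theta_i$ is $0$ for $i<r$ and $1$
for $i=r$. Since we work over $\Z$, it follows that
$[x^r]G=\theta_r+f_r(h,\theta_{r+1},\dots,\theta_{d-1})$. Solve for
$r=d-1,\dots,0$ in turn.
\end{proof}

\subsection{Tiling the rows with chains}

The \emph{chain} $C(d_1,\dots,d_k;w)$, with \emph{steps} $d_i\ge1$ and
\emph{core degree} $w\ge1$, is the polynomial $C_0$ defined by
\[
  C_k=H_w,\qquad C_{i-1}=(H_{d_i}+\beta_i)(C_i+\alpha_i).
\]
It has $k$ multiplications, $2k$ keys and $2k$ additions. Put
$p_i=d_1+\dots+d_i$. The chain is monic of degree $D=p_k+w$, and
\[
  \frac{\partial C_0}{\partial\alpha_i}=\prod_{j\le i}(H_{d_j}+\beta_j),\qquad
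  \frac{\partial C_0}{\partial\beta_i}=(C_i+\alpha_i)\prod_{j<i}(H_{d_j}+\beta_j).
\]
So $\alpha_i$ has row $p_i$ and $\beta_i$ has row $D-d_i$. In particular, the
\emph{pair} $C(i;j)=(H_i+\key)(H_j+\key)$ has rows $i$ and $j$.

For even $r$ with $0\le r<w-1$, we \emph{pad the chain by $r$} by setting
\[
  C_k=H_w+\sum_{i=1}^{r/2}C(i;\,r+1-i).
\]
The pairs have degree $r+1<w$, so the old rows do not change. The new keys have
rows $p_k+[1,r]$, and $r/2$ of the new additions carry no key.

\begin{lemma}[Tiling]\label{lem:tile}
Let $t\ge1$ and $\ell=2t-1$. For $0\le e<t$, let $K_e$ be the chain with core
degree $3t-1-e$ and the $2e+1$ steps
\[
  t+e;\quad t-1,\ t;\quad t-2,\ t+1;\quad\dots;\quad t-e,\ t+e-1 .
\]
Then $K_e$ has degree $D_e=(e+1)\ell+2t$, and the keys of $K_0,\dots,K_{t-1}$
have rows $[t,\,2t^2+t-1]$, each occurring once.
\end{lemma}

\begin{proof}
The $j$th two-step group is $(t-j,\ t+j-1)$ and has sum $\ell$. Hence the
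partial sums of $K_e$ are
\[
  p_{2j+1}=j\ell+t+e\quad(0\le j\le e),\qquad
  p_{2j}=j\ell+e-j+1\quad(1\le j\le e).
\]
Adding the core degree to $p_{2e+1}$ gives $D_e$. The steps run through
$[t-e,t+e]$ once, so the rows $D_e-d_i$ form the interval
$(e+1)\ell+[t-e,t+e]$.

Fix $j\in[1,t-1]$. The three kinds of rows contribute as follows.
\begin{center}
\begin{tabular}{ll}
$p_{2j}$ for $e\in[j,t-1]$: & $j\ell+[1,\ t-j]$,\\
$D_e-d_i$ for $e=j-1$: & $j\ell+[t-j+1,\ t+j-1]$,\\
$p_{2j+1}$ for $e\in[j,t-1]$: & $j\ell+[t+j,\ \ell]$.
\end{tabular}
\end{center}
These intervals partition $j\ell+[1,\ell]$. The only rows left are the values
$p_1$, which form $[t,\ell]$, and the rows $D_{t-1}-d_i$, which form
$t\ell+[1,\ell]$. Finally, $(t+1)\ell=2t^2+t-1$.
\end{proof}

\begin{lemma}[A block from all small degrees]\label{lem:small}
For every odd $d\ge3$ there is a $d$-block of excess at most $6\sqrt d$ that
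reads only wires $H_j$ with $j\le13\sqrt d$. Its keys have rows $0,\dots,d-1$.
\end{lemma}

\begin{proof}
Let $t$ be the largest odd integer with $2t^2+t\le d$, and put $r=d-2t^2-t$.
Then $r$ is even and $r\le8t+8$. Take the chains of Lemma~\ref{lem:tile}, but
give $K_{t-1}$ the core degree $2t+r$ and pad it by $r$. Its degree becomes $d$,
and its rows $t\ell+[1,\ell]$ move up by $r$. Its last partial sum is $t\ell$,
so the padding fills exactly the vacated rows $t\ell+[1,r]$. Thus
\[
  G=\sum_{e=0}^{t-1}K_e+\sum_{i=1}^{(t-1)/2}C(i;\,t-i)+\key
\]
is monic of degree $d$ and has one key in each row of $[0,d-1]$. Each
multiplication carries two keys, and only the final key is left over. By
Lemma~\ref{lem:pivot}, $G$ is a $d$-block.

Its excess is $(t-1)+(t-1)/2+r/2\le8t$. The largest degree it reads is at most
$10t+8\le18t$. Both claims now follow from $t\le\sqrt{d/2}$.
\end{proof}

\subsection{Supplying the small degrees}

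\begin{lemma}\label{lem:supply}
For every power of two $m\ge4$ there is a $(32m-1)$-block $S_m$ of excess $O(m)$
that reads only $H_1,H_2,H_4,\dots,H_{16m}$ and supplies all degrees in
$[1,m+2]$.
\end{lemma}

\begin{proof}
\emph{Base case.} Consider
\[
  C(2,1;4)+C(1;4)+\key\qquad\text{and}\qquad C(1,2;4)+C(2;4)+\key .
\]
Their rows are $\{2,3,5,6\}\cup\{1,4\}\cup\{0\}$ and
$\{1,3,5,6\}\cup\{2,4\}\cup\{0\}$, so both are $7$-blocks. They supply degrees
$5$ and $6$ respectively, and $Q_7$ supplies degree $3$. Glue these two blocks
and fourteen copies of $Q_7$ to obtain $S_4$.

\emph{One matching.} Suppose that $H_1,\dots,H_{m+2}$ and the powers of two are
available. Let $\mu$ be a perfect matching of $[1,m+2]$ in which $m+2$ is
matched to some $w\ge m-2$. Put
\[
  G_\mu=(H_{2m}+\key)\,Q_{2m-1}+\sum_{\{i,j\}\in\mu}C(i;j)+\key ,
\]
where the pair $C(m+2;w)$ is padded by $m-4$. Each pair has degree at most
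$2m+3<4m-1$, so $G_\mu$ is monic of degree $4m-1$. The first term has rows
$[2m-1,4m-2]$, the padding has rows $[m+3,2m-2]$, the pairs have rows $[1,m+2]$,
and the last key has row $0$. There are $2m-1$ multiplications and $O(m)$
additions. So $G_\mu$ is a $(4m-1)$-block, and it supplies $i+j$ for every
$\{i,j\}\in\mu$.

\emph{Eight matchings suffice.} For $\sigma\in[m+3,2m+2]$ let
\[
  \pi_\sigma=\{\lceil\sigma/2\rceil-1,\ \lfloor\sigma/2\rfloor+1\}\subseteq[1,m+2].
\]
Its two elements have sum $\sigma$ and differ by $1$ or $2$. Also
$\pi_{\sigma+8}=\pi_\sigma+4$. Hence the $\pi_\sigma$ with $\sigma$ in one
residue class modulo $8$ form a partial matching, which meets at most two
residue classes modulo $4$.

If this partial matching covers $m+2$, it does so by $\pi_{2m+2}=\{m,m+2\}$.
Otherwise, match $m+2$ to an uncovered element of $[m-2,m+1]$. In both cases,
complete the matching arbitrarily. The eight resulting blocks $G_\mu$ together
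supply $[m+3,2m+2]$.

\emph{Induction.} Glue these eight blocks into a $(32m-1)$-block $B$ of excess
$O(m)$. Apply Lemma~\ref{lem:glue} with $W=S_m$ and this $B$ to obtain $S_{2m}$.
The excesses sum as a geometric series.
\end{proof}

\begin{lemma}[A block from powers of two]\label{lem:powers}
For every $k\ge1$ there is a $(2^k-1)$-block of excess $O(2^{k/2})$ that reads
only $H_1,H_2,H_4,\dots,H_{2^{k-1}}$.
\end{lemma}

\begin{proof}
Let $m$ be the least power of two with $m\ge13\cdot2^{k/2}$. If $32m>2^k$, then
$k$ is bounded and the plain block will do. Otherwise start with $W=S_m$. While
$W$ has degree $2^s-1$ with $s<k$, glue it to the $(2^s-1)$-block of
Lemma~\ref{lem:small}. That block reads only degrees up to $m$, which $S_m$
supplies. The total excess is $O(m)+\sum_{s<k}(6\cdot2^{s/2}+1)=O(2^{k/2})$.
\end{proof}

\subsection{Final construction}

\begin{proposition}[Ahle and Knudsen]\label{prop:host}
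In characteristic zero or $p>n$ there is a bijective scheme for degree $n$ with
at most $\lfloor n/2\rfloor+1$ multiplications. It contains disjoint blocks of
degrees $q_1,q_2,\dots$ such that:
\begin{enumerate}
\item each $q_i$ has the form $2^k-1$, and the block reads previously computed
monic wires of degrees $1,2,4,\dots,2^{k-1}$;
\item the keys of a block occur nowhere else, and only its output is used;
\item $\sum_i\sqrt{q_i}=O(\sqrt n)$, and $O(\log^2n)$ additions lie outside the
blocks.
\end{enumerate}
\end{proposition}

This is the scheme of~\cite[Theorem 1 and Appendix C]{AK}. The blocks are the
known-powers gadgets $Q_{2^k-1}$ called by their recursion $T$, and (1) and (2)
are part of the definition of that recursion.

The counts in (3) are read off as follows. A call of $T$ with output degree $N$
passes through levels $D,2D,4D,\ldots\le N$. Level $D$ uses at most four
gadgets, each of degree less than $D$, and at most $16$ other
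additions~\cite[Appendices C.2 and D]{AK}. So the call contributes $O(\sqrt N)$
to the sum in (3), and $O(\log N)$ outside additions. For $n\equiv1\pmod4$ the
scheme consists of one such call and $O(1)$ further gates. For $n\equiv3\pmod4$,
apart from finitely many base cases, it consists of at most two calls of degree
at most $n/2$, $O(1)$ further gates, and the construction for a degree at most
$(n+1)/4$. Even degrees add one Horner step. Summing over this recursion gives
(3).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace each block in Proposition~\ref{prop:host} by the block of the same
degree from Lemma~\ref{lem:powers}. The numbers of keys and multiplications do
not change. Since $\sum_iq_i\le n$, the number of additions becomes
\[
  \sum_i\bigl(q_i+O(\sqrt{q_i})\bigr)+O(\log^2n)\le n+O(\sqrt n).
\]
Keep the keys outside the blocks fixed, and go through the blocks in the order
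of evaluation. For each choice of the keys of an old block there is exactly one
choice of keys that makes the new block output the same polynomial, and
conversely. Both translations are polynomial. So the new coefficient map is the
old one composed with a polynomial automorphism, and the new scheme is
bijective.

For the scheme over $\Z$, compute the powers $x^{2^s}\le x^n$ by squaring. Put
$E_0=1$, and for $2^s\le n<2^{s+1}$ define
\[
  E_n=x^{2^s}(E_{n-2^s}-1)+xB+\key .
\]
Here $B$ is the $(2^s-1)$-block of Lemma~\ref{lem:powers}, or $B=1$ if $s=0$.
On division by $x^{2^s}$, the quotient of $E_n$ is $E_{n-2^s}$, and the
remainder is in bijection with $B$ and the last key. Hence $E_n$ is bijective.
Each of the $O(\log n)$ steps uses $O(1)$ gates outside its block, and the
excesses of the blocks sum to $O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume $n\ge3$. Let $t$ be the largest integer with $d=2t^2+t\le n$.
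Compute $H_j=x^j$ for $j<3t$, which takes no additions, and form the chains of
Lemma~\ref{lem:tile}. The degrees $D_0,\dots,D_{t-2}$ are distinct and lie in
$[t,d-1]$. Delete the $t-1$ keys that have these rows, together with their
additions, and put
\[
  G=K_{t-1}+\sum_{e=0}^{t-2}\lambda_eK_e+\sum_{i=0}^{t-1}\mu_ix^i
\]
with new keys $\lambda_e$ and $\mu_i$. The $2t-1$ outer additions match the
$2t-1$ new keys. So $G$ has $d$ keys, $d$ additions and $d/2+O(t)$
multiplications.

For each $r<d$ there is exactly one key $\theta_r$ whose derivative has degree
$r$; in particular $\theta_{D_e}=\lambda_e$. The leading coefficient $\kappa_r$
of this derivative is $1$, unless $\theta_r$ belongs to a chain $K_e$ with
$e\le t-2$. In that case $\kappa_r=\theta_{D_e}$ and $D_e>r$. As in
Lemma~\ref{lem:pivot},
\[
  [x^r]G=\kappa_r\theta_r+f_r(\theta_{r+1},\dots,\theta_{d-1}).
\]
Solving from the top divides only by the $\lambda_e$. Each $\lambda_e$ equals
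$[x^{D_e}]G$ minus a function of higher coefficients, so it is a nonzero
rational function. This gives rational preprocessing for degree $d$. Finish with
$n-d=O(\sqrt n)$ Horner steps.
\end{proof}

\section{Proof of the Lower Bound}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
View the circuit as a directed acyclic graph with input nodes $x$, $1$ and the
keys, and with one output edge. Each gate has two in-edges. Each edge carries a
fixed multiple of the value of its tail, and we may assume that the multiplier
is nonzero. All values below are taken at $\theta=0$, so they are polynomials in
$x$.

The \emph{adjoint} $\bar v$ of a node or edge $v$ is the derivative of the
output with respect to its value. The chain rule gives three facts. The adjoint
of a node is the sum of the adjoints of its out-edges, weighted by their
multipliers. An in-edge of an addition $g$ has adjoint $\bar g$. An in-edge of a
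multiplication $g$ has adjoint $\bar g$ times the value on the other in-edge.

By hypothesis, $\bar\theta_1,\dots,\bar\theta_n$ are linearly independent and
have degree less than $n$. Put
\[
  \tau=\max\{2M+1-n,\ A-n,\ 1\}.
\]
It suffices to show that $n=O(\tau^3)$, and that $n=O(\tau^2)$ when the degrees
of the $\bar\theta_i$ are distinct.

\medskip\noindent\textbf{Step 1: few multiplications have a scalar input.}
Call a node \emph{scalar} if it cannot be reached from $x$. A \emph{slot} is an
in-edge of a multiplication, or the output edge. The adjoint of every node lies
in the span of the adjoints of later slots. So the $2M+1$ slot adjoints span at
least $n$ dimensions, and in particular $M\ge(n-1)/2$.

If a multiplication $g$ has a scalar input, the adjoint of its other slot is a
constant multiple of $\bar g$, and so lies in the span of later slot adjoints.
Hence at most $\tau$ multiplications have a scalar input.

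\medskip\noindent\textbf{Step 2: most additions add a private key.}
Call an addition \emph{mixed} if exactly one of its inputs is scalar. The
$\bar\theta_i$ lie in the span of the adjoints of the edges that go from a
scalar node to a non-scalar gate. There are therefore at least $n$ such edges.
By Step~1, at least $n-\tau$ additions are mixed, and so at most $2\tau$ are
not. It follows that all but $6\tau$ keys are read only by mixed additions.
Every key is read at least once, since its adjoint is nonzero.

Call a mixed addition \emph{keyed} if its scalar input is a key that is read
nowhere else. If there are $k$ keyed additions, then $k+(A-k)/2\ge n-6\tau$.
Thus $k\ge n-13\tau$, and at most $14\tau$ additions are not keyed. The adjoint
of a keyed addition is a nonzero multiple of the adjoint of its key. So these
$k$ adjoints are linearly independent and have degree less than $n$.

\medskip\noindent\textbf{Step 3: most multiplications are pure.}
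An \emph{exit} is an out-edge of a keyed addition that does not enter a keyed
addition. Every keyed addition has an exit, since otherwise its adjoint would be
a combination of the adjoints of the others. An exit is a slot or enters an
addition that is not keyed, so there are at most $n+29\tau$ exits.

Call a slot \emph{good} if it is the only exit of a keyed addition. The counts
above show that all but $O(\tau)$ slots are good. The adjoint of a good slot is
a nontrivial linear combination of adjoints of keyed additions. So it is nonzero
and has degree less than $n$.

Call a multiplication \emph{pure} if both of its slots are good. All but
$O(\tau)$ multiplications are pure, so there are at least $n/2-O(\tau)$ of them.
If a pure gate $g$ multiplies $f$ by $f'$, its slot adjoints are $\bar gf'$ and
$\bar gf$. Hence $\bar g$, $f$ and $f'$ are nonzero, and $\deg g<2n$.

\medskip\noindent\textbf{Step 4: sources and sinks.}
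Call keyed additions and pure multiplications \emph{ordinary}. There are
$O(\tau)$ other gates. These gates and $x$ are the \emph{sources}. The in-edges
of these gates and the output edge are the \emph{sinks}. Let $R=O(\tau)$ bound
both the number of sources and the number of sinks.

At $\theta=0$, a keyed addition only rescales its non-key input. So the value of
an ordinary gate is a constant times a product of sources.

For a node or edge $v$, let $Y_v$ be its value times its adjoint. For a node,
$Y_v$ is the sum of $Y_e$ over its out-edges $e$. If $e$ enters an ordinary gate
$g$ and does not come from a key, then $Y_e=Y_g$. By induction from the output
backwards,
\begin{equation}\label{eq:span}
  v\bar v\in\mathcal Y:=\operatorname{span}\{Y_e: e\text{ is a sink}\}
  \qquad\text{for every ordinary gate }v,
\end{equation}
and $\dim\mathcal Y\le R$.

\medskip\noindent\textbf{Step 5: many factors have small degree.}
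Each pure gate $g$ has a path to the output, because $\bar g\ne0$. Follow one
such path through keyed additions until it reaches a sink or a slot of a pure
gate, and assign $g$ to that edge. The edge carries a nonzero constant multiple
of $g$. No edge is assigned twice, because a keyed addition has only one non-key
input. The pure gates therefore form a binary forest with at most $R$ roots.

Put $L=8R$, and call a pure gate \emph{heavy} if both its inputs have degree at
least $L$. The subtree of $g$ contains at most $\max\{\deg(g)/L-1,\,0\}$ heavy
gates. This follows by induction. If $g$ is heavy, with inputs $f$ and $f'$, the
count is at most $1+(\deg(f)/L-1)+(\deg(f')/L-1)$. Otherwise one input has
degree less than $L$ and contributes nothing. So there are at most $2nR/L=n/4$
heavy gates in all.

Each remaining pure gate has an input of degree less than $L$, and different
good slots leave different keyed additions. We obtain a set $V$ of at least
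$n/4-O(\tau)$ keyed additions whose values are nonzero and have degree less than
$L$.

\medskip\noindent\textbf{Step 6: their adjoints span a small space.}
Let
\[
  \Delta=\prod_y y^{\lfloor L/\deg y\rfloor},
\]
where $y$ runs over the sources with $1\le\deg y<L$. Then $\deg\Delta\le RL$,
and by Step~4 every $v\in V$ divides $\Delta$. By~\eqref{eq:span},
$\Delta\bar v=(v\bar v)(\Delta/v)$ is the product of an element of $\mathcal Y$
and a polynomial of degree at most $RL$. Such products span at most $R(RL+1)$
dimensions. The $\bar v$ are linearly independent by Step~2, so
\[
  n/4-O(\tau)\le|V|\le R(RL+1)=O(\tau^3).
\]
Finally, the nonzero elements of $\mathcal Y$ have at most $R$ different
degrees. So $\deg\bar v=\deg(v\bar v)-\deg v$ takes at most $RL$ values on $V$.
If the $\bar\theta_i$ have distinct degrees, this gives $|V|\le RL=O(\tau^2)$.
\end{proof}

\section{Proof of the Stability Bound}\label{app:stable}

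We use the graph conventions of Appendix~\ref{app:lower}. Fix $u$ and a circuit
with $M$ multiplications. For a given key vector $\theta$, the computed value of
each node is a real polynomial of bounded degree in $x$ and the $\delta_g$.
Write $a\approx b$ if $a=b=-\infty$ or if $|a-b|$ is bounded in terms of the
circuit, $n$ and $u$ alone. In particular, the bound does not depend on $\theta$
or on the variable $t$ below.

\subsection{From rounding to max-plus circuits}

For $t\in\R$, let $N_t(f)$ be the logarithm of the largest absolute value of a
coefficient of $f(e^tx,\delta)$, with $N_t(0)=-\infty$. For polynomials of
bounded degree,
\begin{align}
  N_t(fg)&\approx N_t(f)+N_t(g),\label{eq:prod}\\
  N_t(f)&\approx\log\sup\{|f(x,\delta)|:\ 0<x\le e^t,\ \|\delta\|_\infty\le u\}.
  \label{eq:sup}
\end{align}
To see this, rescale $x$ so that $t=0$. Then \eqref{eq:prod} follows from
compactness of the unit sphere, since a product of nonzero polynomials is
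nonzero. Equation~\eqref{eq:sup} is the equivalence of norms in finite
dimension.

\begin{lemma}[No cancellation]\label{lem:cancel}
Let $f$ and $g$ be distinct nodes, not both scalar, and let $\alpha,\beta$ be
nonzero multipliers of the circuit. Then
$N_t(\alpha f+\beta g)\approx\max\{N_t(f),N_t(g)\}$.
\end{lemma}

\begin{proof}
If both are input nodes, then one is $x$ and the other is a constant, and the
claim is clear. Otherwise we may assume that $f$ is a gate and that $g$ precedes
it. Then $f=(1+\delta_f)f'$, where $\delta_f$ occurs in neither $f'$ nor $g$.
The coefficient of $\delta_f$ in the sum is $\alpha f'$, and $N_t(f')=N_t(f)$.
Hence $N_t(\alpha f)\le N_t(\alpha f+\beta g)$. The triangle inequality now
gives $N_t(\beta g)\le N_t(\alpha f+\beta g)+\log2$. It also gives the opposite
inequality in the claim.
\end{proof}

Define a function $F_v(t)$ for each node $v$. For a scalar node it is the
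constant $N_t(v)$, and $F_x(t)=t$. For any other multiplication it is the sum of
the functions of the inputs, and for any other addition it is their maximum.
There is one exception: if both in-edges of an addition come from the same node
with opposite multipliers, we set $F_v=-\infty$. By~\eqref{eq:prod},
Lemma~\ref{lem:cancel} and induction,
\begin{equation}\label{eq:trop}
  N_t(v)\approx F_v(t)\qquad\text{for all nodes $v$ and all $t$.}
\end{equation}

\begin{lemma}[One constant per multiplication]\label{lem:one}
For every $\theta$ there is $\gamma\in\R^M$ such that each $F_v$ has the form
$\max\{\kappa,\varphi(t)\}$. Here $\kappa\in\R\cup\{-\infty\}$, and $\varphi$ is
the maximum of a possibly empty set of functions
\[
  jt+\langle m,\gamma\rangle,\qquad
  j\in\Z_{\ge1},\quad m\in\Z_{\ge0}^M,\quad j+\textstyle\sum_gm_g\le2^M .
\]
\end{lemma}

\begin{proof}
We use induction along the circuit, choosing $\gamma_g$ at the multiplication
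$g$. The form holds for $x$ and for scalar nodes, and it is preserved by maxima.
At a multiplication,
\[
  \max\{\kappa,\varphi\}+\max\{\kappa',\varphi'\}
  =\max\{\kappa+\kappa',\ \varphi+\varphi',\ \kappa+\varphi',\ \kappa'+\varphi\}.
\]
We claim that one of the last two terms never exceeds the maximum of the first
two. If $\kappa+\varphi'$ exceeds both at $t$, then $\varphi'(t)>\kappa'$ and
$\varphi(t)<\kappa$. If $\kappa'+\varphi$ exceeds both at $t'$, then
$\varphi(t')>\kappa$ and $\varphi'(t')<\kappa'$. Since $\varphi$ and $\varphi'$
are nondecreasing, this would give both $t<t'$ and $t'<t$.

So we may discard one of the two terms. Let $\gamma_g$ be the constant in the
other one; if that constant is $-\infty$, discard this term too and put
$\gamma_g=0$. The largest value of $j+\sum_gm_g$ at most doubles at each
multiplication.
\end{proof}

\subsection{Choosing the polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
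For each circuit, consider the linear subspaces
\[
  \bigl\{(\kappa,\langle m_1,\gamma\rangle,\dots,\langle m_{n-1},\gamma\rangle):
  \ \kappa\in\R,\ \gamma\in\R^M\bigr\}\subseteq\R^n,
\]
where $m_1,\dots,m_{n-1}$ range over the vectors allowed in
Lemma~\ref{lem:one}. There are finitely many of these subspaces, and each has
dimension at most $M+1<n$.

For $c=(c_0,\dots,c_{n-1})\in\R^n$ put $c_n=0$ and $b_i=c_{i-1}-c_i$. The
conditions $b_1<\dots<b_n<0$ define a nonempty open set. Choose $c$ in this set
and outside all the subspaces, and put $b_0=b_1-1$. Note that $c_i<0$ for $i<n$.

Let $\Lambda$ be large, and let $P$ be any monic polynomial with $a_i>0$ and
$|\log a_i-\Lambda c_i|<1$ for $i<n$. These polynomials form an open set, and
their coefficients lie in $(0,1]$. Moreover,
\[
  \log P(e^t)\approx\Phi(t):=\max_{0\le i\le n}(\Lambda c_i+it),
\]
and for $i<n$ we have $\Phi(t)=\Lambda c_i+it$ on the interval
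$I_i=[\Lambda b_i,\Lambda b_{i+1}]$.

Suppose that one of the circuits, with some key vector, has relative error at
most $1/2$ for all $x\in(0,1]$ and all permitted $\delta$. Let $F$ be the
function $F_v$ of its output node. Since $P$ is increasing on $(0,1]$,
\eqref{eq:sup} and~\eqref{eq:trop} give $F(t)\approx\Phi(t)$ for all $t\le0$.

Fix $i<n$, and take an affine function from Lemma~\ref{lem:one} that equals $F$
at the midpoint of $I_i$. It has an integer slope $j$. It is at most $\Phi+O(1)$
throughout $I_i$, and at least $\Phi-O(1)$ at the midpoint. Hence
$|j-i|\cdot|I_i|=O(1)$. The length $|I_i|$ is proportional to $\Lambda$, so
$j=i$ once $\Lambda$ is large enough. The intercept is then $\Lambda c_i+O(1)$.

For $i=0$ this intercept is $\kappa$, and for $i\ge1$ it has the form
$\langle m_i,\gamma\rangle$. So $\Lambda c$ lies within $O(1)$ of one of our
subspaces, with a bound independent of $\Lambda$ and of the keys. But its
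distance from each subspace is a positive multiple of $\Lambda$. For large
$\Lambda$ this is a contradiction.
\end{proof}

\end{document}
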